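\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bb}{\mathbb}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ov}{\overline}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{width}

\title{The size of multiple state transfer in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how many vertices of an oriented graph can share perfect state transfer. The smallest oriented graph with multiple state transfer on $k$ vertices has order
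$\exp\bigl(k\,4^{\sqrt{\log_2k}}(\log k)^{O(1)}\bigr)$.
In particular, multiple state transfer in a graph of order $n$ involves only $o(\log n)$ vertices. The lower bound holds for the maximum degree as well, and it extends to mixed graphs and to graphs weighted by the integers of any fixed cyclotomic field.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an oriented graph, that is, a finite simple graph in which each edge has been given a direction. Its adjacency matrix $A$ has $A_{a,b}=1$ and $A_{b,a}=-1$ for each arc $(a,b)$, and zeros elsewhere. The quantum walk on $X$ has Hamiltonian $\ii A$ and transition matrices $U(t)=e^{tA}$. Write $\e_a$ for the standard basis vector of a vertex $a$. There is {\it perfect state transfer (PST)} from $a$ to $b$ at time $t$ when $U(t)\e_a$ is a scalar multiple of $\e_b$. The vertices reached from $a$ in this way form the set
\[
\cS_a=\{b\in V(X)\ :\ U(t)\e_a=\gamma\e_b\text{ for some $t\in\bb R$ and $|\gamma|=1$}\}.
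\]
These sets partition $V(X)$. If $|\cS_a|\geq2$, then the walk from $a$ is periodic, so nothing changes if we insist that $t>0$. If $|\cS_a|\geq3$, we speak of {\it multiple state transfer (MST)} on $\cS_a$. A state at one vertex of $\cS_a$ can then be delivered to any other simply by waiting for the right length of time.

Kay \cite{Kay} showed that MST is impossible in undirected graphs. Cameron et al.\ \cite{Cameron} observed that it occurs in the oriented triangle, and Godsil and Lato \cite{GL} began its general study. Infinite families with MST on three or four vertices appear in \cite{Acuaviva,GZ}. Chan, Pantangi, Razafimahatratra and Sin \cite{CPRS} proved that a nontrivial set $\cS_a$ has size $2$, $3$, $4$ or $6$ when $A$ lies in a Bose-Mesner algebra, and left open whether any oriented graph has MST on six vertices. Song \cite{Song} answered this by showing that, for general oriented graphs, $\cS_a$ can have any finite size. In the other direction, Acuaviva et al.\ \cite{Acuaviva} proved the conjecture from \cite{Cameron} that $\cS_a\neq V(X)$ once $X$ has four or more vertices. Counting eigenvalues bounds $|\cS_a|$ linearly in the maximum degree, but we know of no earlier general bound that is sublinear in $|V(X)|$.

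Our aim is to find the restriction that takes the place of the list $2,3,4,6$ when no symmetry is assumed. Let $n(k)$ be the least order of an oriented graph having a vertex $a$ with $|\cS_a|=k$. We prove (Theorem~\ref{thm:main}) that there are absolute constants $c,C>0$ such that, for every $k\geq3$,
\begin{equation}\label{eq:main}
c\,\frac{k\,4^{\sqrt{\log_2k}}}{\log k}\ \leq\ \log n(k)\ \leq\ C\,k\,4^{\sqrt{\log_2k}}(\log k)^{3/2}.
\end{equation}
Thus $n(k)$ grows faster than every exponential function of $k$. Equivalently, the largest possible size of $\cS_a$ in an oriented graph of order $n$ is
\[
\frac{\log n}{4^{\sqrt{\log_2\log n}}}\,(\log\log n)^{O(1)}.
\]
Logarithms without a subscript are natural, and exponents written $O(1)$ may have either sign.

Here is an outline of the paper. In \S~\ref{sec:times} we encode the transfer times from $a$ as a set $W$ of $k$ algebraic numbers on the unit circle. The return probability at $a$ becomes a Laurent polynomial with strong integrality properties at all ratios of elements of $W$. We work with Hermitian matrices over a fixed ring of cyclotomic integers, so mixed graphs and integer weights are included.

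In \S~\ref{sec:padic} we turn this integrality into bounds on the prime factorizations of the ratios. The tools come from arithmetic potential theory. They are Fekete's determinant argument, in the adelic setting of Cantor \cite{Cantor} and Rumely \cite{Rumely}, and the definiteness of the energy on measures of total mass zero (see, for example, \cite{FRL}). We prove what we need directly.

In \S~\ref{sec:additive} we deduce the lower bound in \eqref{eq:main}. This step uses the weak polynomial Freiman--Ruzsa theorem over $\bb Z$, due to Gowers, Green, Manners and Tao \cite{GGMT}, and a sumset inequality of Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK}.

The construction occupies \S~\ref{sec:unweight} and \S~\ref{sec:construction}, and does not depend on the earlier sections. Its outline is that of Song \cite{Song}: a cosine polynomial with nonnegative coefficients gives a rational orbit, reflections move the orbit onto vertices, and an equitable partition, as in \cite{Bachman}, removes the weights. The new points are the choice of the transfer times and of the polynomial, and a way of removing the weights at polynomial cost.

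\section{Transfer times and the return probability}\label{sec:times}

Fix a positive integer $q$, put $\zeta=e^{2\pi\ii/q}$, and let $H$ be a Hermitian matrix with entries in $\bb Z[\zeta]$. We set $U(t)=e^{-\ii tH}$ and define $\cS_a$ as before. Every automorphism $\sigma$ of $\ov{\bb Q}\subset\bb C$ commutes with complex conjugation on $\bb Q(\zeta)$. So the matrix $H^\sigma$, obtained by applying $\sigma$ to each entry, is Hermitian. Let $\rho=\rho(H)$ be the largest of the spectral radii of the matrices $H^\sigma$.

An oriented graph corresponds to $H=\ii A$ and $q=4$. The Hermitian adjacency matrix of a mixed graph has entries $0$, $1$ and $\pm\ii$. In both cases $\rho$ is at most the maximum degree of the underlying graph.

In this section and the next, $\cS_a=\{b_1,\ldots,b_k\}$ with $k\geq2$, and
\[
U(t_j)\e_a=\gamma_j\e_{b_j}\quad\text{for $j=1,\ldots,k$},
\]
where $b_1=a$ and $t_1=0$. Let $H=\sum_\theta\theta E_\theta$ be the spectral decomposition, and let $\Phi_a=\{\theta:E_\theta\e_a\neq0\}$ be the eigenvalue support of $a$. Then $|\Phi_a|\geq2$, and
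\begin{equation}\label{eq:quarrel}
\frac{(E_\theta)_{a,b_j}}{(E_\theta)_{a,a}}=\ov{\gamma_j}\,e^{-\ii t_j\theta}\quad\text{for $\theta\in\Phi_a$.}
\end{equation}
In particular, $e^{-\ii t_2(\theta-\theta')}$ is algebraic for all $\theta,\theta'\in\Phi_a$. By the Gelfond--Schneider theorem, the nonzero differences $\theta-\theta'$ have rational ratios; this is Godsil's observation \cite[Theorem~6.1]{Godsil}. We may therefore write
\[
\Phi_a=\{\theta_0+m\delta\ :\ m\in\cM\},
\]
where $\delta>0$ and $\cM$ is a set of integers with minimum $0$, maximum $M\geq1$ and greatest common divisor $1$. For $m\in\cM$, let $p_m=(E_{\theta_0+m\delta})_{a,a}>0$. Define
\[
w_j=e^{-\ii\delta t_j},\qquad W=\{w_1,\ldots,w_k\},\qquad Z=\{w/w'\ :\ w,w'\in W\},
\]
and let $K=\bb Q(\zeta,\Phi_a)$. Note that $W\subseteq Z=Z^{-1}$. For mixed graphs, a sharper form of part (a) below is given in \cite[\S~3]{Song}.

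\begin{lemma}\label{lem:field}
The following hold.
\begin{enumerate}[(a)]
\item $[K:\bb Q]\leq2q$. The numbers $\delta$, $p_m$ and $w_j$ lie in $K$, and $\delta$ is an algebraic integer.
\item Each embedding $\sigma:K\to\bb C$ satisfies $0<\sigma(p_m)\leq1$, $|\sigma(w_j)|=1$ and $M|\sigma(\delta)|\leq2\rho$.
\item $\rho\geq1$ and $M\leq2\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an automorphism $\sigma$ of $\ov{\bb Q}$, the matrix $E_\theta^\sigma$ is the spectral idempotent of $H^\sigma$ for the eigenvalue $\sigma(\theta)$. Hence it is an orthogonal projection, and $\sigma(\theta)$ is a real number in $[-\rho,\rho]$.

(a) If $\sigma$ fixes $\zeta$, then $E_\theta^\sigma=E_{\sigma(\theta)}$, so $\sigma$ permutes $\Phi_a$. As $\sigma(\theta_0+m\delta)=\sigma(\theta_0)+m\sigma(\delta)$, this permutation either preserves or reverses the order of $\Phi_a$. Thus $[K:\bb Q(\zeta)]\leq2$. If $\sigma$ fixes $K$, then it fixes $E_\theta$ for $\theta\in\Phi_a$, so these matrices have entries in $K$. By \eqref{eq:quarrel}, for each $m\in\cM$ the number $w_j^m$ is a quotient of two of the numbers $(E_\theta)_{a,b_j}/(E_\theta)_{a,a}$. Since $\gcd\cM=1$, we get $w_j\in K$. Likewise, $\delta$ is an integer combination of the algebraic integers $m\delta\in K$.

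(b) Extend $\sigma$ to $\ov{\bb Q}$. The first and third claims follow from the opening paragraph. Applying $\sigma$ to $(E_\theta)_{a,b_j}(E_\theta)_{b_j,a}=(E_\theta)_{a,a}^2$, and using that $E_\theta^\sigma$ is Hermitian, we see that the image under $\sigma$ of the left side of \eqref{eq:quarrel} has modulus $1$. Hence $|\sigma(w_j)|^M=1$.

(c) A nonzero algebraic integer has a conjugate of modulus at least $1$. Apply this to a nonzero element of $\Phi_a$, and to $\delta$.
\end{proof}

Let $P(x)=\sum_{m\in\cM}p_mx^m$ and
\[
f(x)=P(x)P(x^{-1})=\sum_{m=-M}^Mc_mx^m.
\]
The return probability $|U(t)_{a,a}|^2$ equals $f(e^{-\ii\delta t})$, and $c_M=c_{-M}=p_0p_M$.

\begin{lemma}\label{lem:integral}
We have $|W|=k$ and $|Z|\leq3\rho$. For every $z\in Z$ and every integer $l\geq0$, the number $\delta^l\sum_mm^lc_mz^m$ is an algebraic integer.
\end{lemma}
\begin{proof}
Let $z=w_j/w_h$. Since $U(t)_{b_h,b_j}=\gamma_h\ov{\gamma_j}\,U(t+t_j-t_h)_{a,a}$, we have
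\begin{equation}\label{eq:return}
U(t)_{b_h,b_j}\,U(-t)_{b_j,b_h}=|U(t)_{b_h,b_j}|^2=f(ze^{-\ii\delta t}).
\end{equation}
Setting $t=0$ shows that $P(z)=0$ if $j\neq h$. As $P(1)=1$, the $w_j$ are distinct, and $|Z|\leq M+1\leq3\rho$. Every derivative at $t=0$ of the left side of \eqref{eq:return} is a polynomial over $\bb Z[\ii]$ in the entries of $H$. The $l$-th derivative of the right side at $t=0$ is $(-\ii\delta)^l\sum_mm^lc_mz^m$.
\end{proof}

\section{Prime factors of the transfer parameters}\label{sec:padic}

We now show that the elements of $Z$ have short prime factorizations unless $\rho$ is very large. Let $\fp$ be a nonzero prime ideal of the ring of integers of $K$, of norm $\Nm\fp$, lying over the prime $p$. Let $|\cdot|_\fp$ be the absolute value with $|p|_\fp=1/p$ on an algebraic closure $\ov{K_\fp}$ of the completion $K_\fp$. This field has value group $p^{\bb Q}$ and an infinite residue field. Put $n_\fp=[K_\fp:\bb Q_p]/[K:\bb Q]$. Then $\sum_{\fp\mid p}n_\fp=1$, and for $x\in K^\times$ we have
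\begin{equation}\label{eq:product}
n_\fp\log|x|_\fp=-\frac{\log\Nm\fp}{[K:\bb Q]}\ord_\fp x,
\qquad
\sum_\fp n_\fp\log|x|_\fp=-\frac1{[K:\bb Q]}\sum_{\sigma:K\to\bb C}\log|\sigma(x)|.
\end{equation}
The second identity is the product formula. Define
\[
r_\fp=\begin{cases}|\delta|_\fp\,p^{-1/(p-1)}&\text{if $p\leq2M$,}\\ |\delta|_\fp&\text{if $p>2M$.}\end{cases}
\]
Then $r_\fp\leq1$, with equality for all but finitely many $\fp$. From \eqref{eq:product}, Lemma~\ref{lem:field} and Mertens' estimate $\sum_{p\leq y}(\log p)/(p-1)=\log y+O(1)$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda:=-\sum_\fp n_\fp\log r_\fp\leq\log\frac{2\rho}M+\log(2M)+O(1)=\log\rho+O(1).
\end{equation}
Here and below, implied constants are absolute. For nonzero $x,y\in\ov{K_\fp}$, let
\[
d_\fp(x,y)=\frac{|x-y|_\fp}{\sqrt{|x|_\fp|y|_\fp}},\qquad
\kappa_\fp(x,y)=\log\max\{d_\fp(x,y),r_\fp\}.
\]
Both are unchanged if $x$ and $y$ are multiplied by a common factor, or are both inverted. The {\it energy} of a finitely supported function $\nu:K^\times\to\bb R$ is
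\[
I_\fp(\nu)=\sum_{x,y}\nu(x)\nu(y)\kappa_\fp(x,y).
\]
For all but finitely many $\fp$, the function $\kappa_\fp$ vanishes on $Z\times Z$. So the sums over $\fp$ that follow are finite.

\begin{lemma}\label{lem:capacity}
If $\nu$ is a probability distribution on $Z$ with rational values, then
\[
2M\,I_\fp(\nu)\leq-\log|c_M|_\fp.
\]
\end{lemma}
\begin{proof}
We work in $\ov{K_\fp}$ and omit the subscript $\fp$. For $z\in Z$, we have
\[
(1+u)^Mf\bigl(z(1+u)\bigr)=\sum_{l=0}^{2M}u^l\sum_m\binom{m+M}lc_mz^m.
\]
As a function of $m$, the quantity $l!\binom{m+M}l$ is an integer polynomial of degree $l$. By Lemma~\ref{lem:integral}, the coefficient of $u^l$ becomes an algebraic integer when multiplied by $l!\,\delta^l$. Moreover $|l!\,\delta^l|\geq r^l$ for $l\leq2M$. Therefore
\begin{equation}\label{eq:disc}
\bigl|f\bigl(z(1+u)\bigr)\bigr|\leq1\quad\text{if $z\in Z$, $|u|\leq r$ and $|1+u|=1$.}
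\end{equation}

Let $N$ be a positive integer such that $N\nu$ is integer valued, and put $T=2MN$. Let $z_1,\ldots,z_T$ be a list in which each $z\in Z$ occurs $T\nu(z)$ times, and fix $\varpi$ with $|\varpi|=r$. We choose $x_j=z_j(1+\varpi\xi_j)$, for $j=1,\ldots,T$ in turn, so that
\[
|\xi_j|\leq1,\qquad|x_j|=|z_j|,\qquad|x_j-x_i|\geq r|z_j|\quad\text{for all $i<j$.}
\]
This is possible because the last two conditions exclude only finitely many residue classes for $\xi_j$. If $d(z_i,z_j)>r$, then $d(x_i,x_j)=d(z_i,z_j)$ by the ultrametric inequality. Otherwise $|z_i|=|z_j|$, and $d(x_i,x_j)\geq r$ for $i\neq j$ by construction. Since $\kappa(z,z)=\log r\leq0$, it follows that
\begin{equation}\label{eq:spread}
\sum_{i<j}\log d(x_i,x_j)\geq\sum_{i<j}\kappa(z_i,z_j)\geq\frac{T^2}2I(\nu).
\end{equation}

Consider the $T$ Laurent polynomials $f(x)^hx^s$, with $0\leq h<N$ and $-M\leq s<M$. Let $\mathcal D$ be the determinant of the matrix of their values at $x_1,\ldots,x_T$. By \eqref{eq:disc}, the entries are bounded independently of $N$, so the ultrametric inequality gives $|\mathcal D|\leq C_0^N$, with $C_0$ independent of $N$.

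To evaluate $\mathcal D$, assign to $(h,s)$ the exponent $m=s+hM$ if $s\geq0$, and $m=s-hM$ if $s<0$. This is a bijection onto the integers with $-MN\leq m<MN$. The polynomial $f(x)^hx^s$ is $c_M^hx^m$ plus a combination of monomials $x^{m'}$ with $|2m'+1|_\infty<|2m+1|_\infty$, where $|\cdot|_\infty$ is the usual absolute value. So our polynomials are related to these monomials by a triangular matrix of determinant $c_M^{MN(N-1)}$. By Vandermonde's formula,
\[
|\mathcal D|=|c_M|^{MN(N-1)}\prod_j|x_j|^{-1/2}\prod_{i<j}d(x_i,x_j).
\]
Together with \eqref{eq:spread}, this gives
\[
MN(N-1)\log|c_M|+2M^2N^2I(\nu)\leq C_1N,
\]
with $C_1$ independent of $N$. Now divide by $MN^2$ and let $N\to\infty$.
\end{proof}

For a nonempty set $Y\subseteq Z$, let $\nu_Y$ be the uniform distribution on $Y$, and let $F_{\fp,Y}(s)$ be the proportion of $y\in Y$ with $\ord_\fp y\geq s$. We compare two such sets by means of
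\[
\Delta_\fp(Y,Y')=\sum_{s\in\bb Z}\bigl(F_{\fp,Y}(s)-F_{\fp,Y'}(s)\bigr)^2.
\]

\begin{lemma}\label{lem:concave}
For nonempty $Y,Y'\subseteq Z$,
\[
n_\fp I_\fp\Bigl(\frac{\nu_Y+\nu_{Y'}}2\Bigr)\geq n_\fp\frac{I_\fp(\nu_Y)+I_\fp(\nu_{Y'})}2+\frac{\log\Nm\fp}{4[K:\bb Q]}\Delta_\fp(Y,Y').
\]
\end{lemma}
\begin{proof}
Separating the cases $|x|_\fp\neq|y|_\fp$ and $|x|_\fp=|y|_\fp$, we find that
\[
\kappa_\fp(x,y)=\frac12\bigl|\log|x|_\fp-\log|y|_\fp\bigr|-\int_0^{-\log r_\fp}\mathbf 1\bigl[\,|x/y-1|_\fp<e^{-u}\bigr]\,du.
\]
For each $u\geq0$, the integrand is the indicator of an equivalence relation on $K^\times$, and so it is a positive semidefinite kernel. The function $\mu=\nu_Y-\nu_{Y'}$ has sum zero. Expanding the identity $|i-j|=\sum_s(\mathbf 1[i\geq s]-\mathbf 1[j\geq s])^2$, valid for integers $i$ and $j$, we get
\[
\sum_{x,y}\mu(x)\mu(y)\,|\ord_\fp x-\ord_\fp y|=-2\Delta_\fp(Y,Y').
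\]
By \eqref{eq:product}, it follows that $n_\fp I_\fp(\mu)\leq-\Delta_\fp(Y,Y')\log\Nm\fp/[K:\bb Q]$. Finally, $I_\fp$ is a quadratic form, so
\[
I_\fp\Bigl(\frac{\nu_Y+\nu_{Y'}}2\Bigr)=\frac{I_\fp(\nu_Y)+I_\fp(\nu_{Y'})}2-\frac{I_\fp(\mu)}4.\qedhere
\]
\end{proof}

By a {\it copy} of $Y\subseteq Z$ we mean a subset of $Z$ of the form $uY$ or $uY^{-1}$, with $u\in K^\times$. The point of the next lemma is that different copies may be used at different primes.

\begin{lemma}\label{lem:global}
Let $Y\subseteq Z$ be nonempty, and for each $\fp$ let $Y_\fp$ and $Y'_\fp$ be copies of $Y$. Then
\[
|Y|\sum_\fp\Delta_\fp(Y_\fp,Y'_\fp)\log\Nm\fp\leq4[K:\bb Q]\,(\Lambda+\log|Y|).
\]
\end{lemma}
\begin{proof}
Put $\nu_\fp=(\nu_{Y_\fp}+\nu_{Y'_\fp})/2$. All conjugates of $c_M=p_0p_M$ lie in $(0,1]$. So Lemma~\ref{lem:capacity} and the product formula give
\begin{equation}\label{eq:upperenergy}
\sum_\fp n_\fp I_\fp(\nu_\fp)\leq\frac1{2M[K:\bb Q]}\sum_\sigma\log\sigma(c_M)\leq0.
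\end{equation}
Each set $\sigma(Y)$ lies on the unit circle. Hadamard's inequality for its Vandermonde matrix gives $\prod_{x\neq y}|\sigma(x)-\sigma(y)|\leq|Y|^{|Y|}$, the product being over ordered pairs from $Y$. Using $\kappa_\fp\geq\log d_\fp$ off the diagonal, and the product formula again, we obtain
\begin{equation}\label{eq:lowerenergy}
\begin{aligned}
|Y|^2\sum_\fp n_\fp I_\fp(\nu_Y)&\geq-|Y|\Lambda-\frac1{[K:\bb Q]}\sum_\sigma\sum_{x\neq y}\log|\sigma(x)-\sigma(y)|\\
&\geq-|Y|(\Lambda+\log|Y|).
\end{aligned}
\end{equation}
By the invariance of $\kappa_\fp$, we have $I_\fp(\nu_{Y_\fp})=I_\fp(\nu_{Y'_\fp})=I_\fp(\nu_Y)$. The result follows on applying Lemma~\ref{lem:concave} to $Y_\fp$ and $Y'_\fp$, summing over $\fp$, and inserting \eqref{eq:upperenergy} and \eqref{eq:lowerenergy}.
\end{proof}

\begin{theorem}\label{thm:valuations}
There is an absolute constant $C$ such that $L=Cq\log(2\rho)$ has the following properties.
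\begin{enumerate}[(a)]
\item $s\cdot|\{z\in Z:\ord_\fp z\geq s\}|\leq L$, for every $\fp$ and every integer $s\geq1$.
\item $k\sum_\fp R_\fp\leq L$, where $R_\fp=\max_{w\in W}\ord_\fp w-\min_{w\in W}\ord_\fp w$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:Lambda} and Lemmas~\ref{lem:field}, \ref{lem:integral} and \ref{lem:global}, we can choose $C$ so that
\[
|Y|\sum_\fp\Delta_\fp(Y_\fp,Y'_\fp)\leq L/2
\]
for every choice of $Y$ and of its copies.

(a) Let $Y$ be the set in the statement, which we may assume to be nonempty. Use the copies $Y$ and $Y^{-1}$ at every prime. Then $F_{\fp,Y}(j)-F_{\fp,Y^{-1}}(j)=1$ for $-s<j\leq s$, so $\Delta_\fp(Y,Y^{-1})\geq2s$.

(b) Take $Y=W$. For each $\fp$, let $w$ and $w'$ be elements of $W$ of least and greatest valuation, and put $Y_\fp=W/w$ and $Y'_\fp=W/w'$. The valuations on these sets lie in $[0,R_\fp]$ and $[-R_\fp,0]$, and their means differ by $R_\fp$. Thus $F_{\fp,Y_\fp}-F_{\fp,Y'_\fp}$ is supported on the $2R_\fp$ integers in $(-R_\fp,R_\fp]$ and has sum $R_\fp$. By the Cauchy--Schwarz inequality, $\Delta_\fp(Y_\fp,Y'_\fp)\geq R_\fp/2$.
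\end{proof}

\section{Difference sets and the lower bound}\label{sec:additive}

Theorem~\ref{thm:valuations} concerns the set of valuation vectors of the elements of $W$. To see what it should imply, suppose that this set is a cube with $k$ points in dimension $d$. Its side is about $k^{1/d}$, and its difference set has about $2^dk$ points. Part (a) then forces $L$ to be at least of order $2^dk^{1+1/d}$, which is smallest when $d=\sqrt{\log_2k}$. We shall show that no set does much better than this cube. Two known results are needed.

\begin{theorem}[{\cite[Theorem~1.3]{GGMT}}]\label{thm:PFR}
There are absolute constants $C_1,C_2$ with the following property. If $B\subset\bb Z^D$ is finite and nonempty, and $|B+B|\leq\alpha|B|$, then some subset of $B$ of size at least $\alpha^{-C_1}|B|$ lies in an affine subspace of $\bb R^D$ of dimension at most $C_2\log\alpha$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5]{BDFKK}}]\label{thm:BDFKK}
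For an integer $m\geq2$, let $\tau_m$ be the solution of $m^{-2\tau}+(1-1/m)^\tau=1$. Then $|P+Q|\geq(|P||Q|)^{\tau_m}$ for all $d\geq1$ and all $P,Q\subseteq\{0,\ldots,m-1\}^d$.
\end{theorem}

The optimal exponent has since been found by Gon\c{c}alves and Radchenko \cite{GR}, but the version above suffices here.

\begin{cor}\label{cor:cube}
Let $m\geq2$, and let $P,Q\subset\bb Z^d$ be nonempty sets, each contained in a translate of $\{0,\ldots,m-1\}^d$. If $|P|\geq|Q|$, then
\[
|P-Q|\geq|Q|\,|P|^{1/(4+\log_2m)}.
\]
\end{cor}
\begin{proof}
Put $\epsilon=1/(4+\log_2m)$ and $\tau=(1+\epsilon)/2<1$. We have $1/(2m-1)\leq5\epsilon/3$ and $(1+1/(m-1))^\tau\leq1+\tau/(m-1)$. Hence
\[
1-\Bigl(1-\frac1m\Bigr)^\tau\leq\frac\tau{m-1+\tau}\leq\frac{1+\epsilon}{2m}\Bigl(1+\frac1{2m-1}\Bigr)\leq\frac{e^{8\epsilon/3}}{2m}\leq\frac{2^{4\epsilon}}{2m}=m^{-2\tau}.
\]
Thus $\tau\leq\tau_m$. Applying Theorem~\ref{thm:BDFKK} to translates of $P$ and $-Q$ gives $|P-Q|\geq(|P||Q|)^\tau\geq|Q||P|^{2\tau-1}$.
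\end{proof}

For a finite nonempty set $B\subset\bb Z^D$, let $\wid_i(B)=\max_{x,y\in B}(x_i-y_i)$.

\begin{lemma}\label{lem:additive}
Let $B\subset\bb Z^D$ have $k\geq2$ elements, and suppose that
\begin{enumerate}[(a)]
\item $s\cdot|\{y\in B-B:y_i\geq s\}|\leq L$, for every $i$ and every integer $s\geq1$;
\item $k\sum_i\wid_i(B)\leq L$.
\end{enumerate}
Then $L\geq c\,k\,4^{\sqrt{\log_2k}}/\log k$, for an absolute constant $c>0$.
\end{lemma}
\begin{proof}
By (b) we have $L\geq k$, so we may assume that $k$ is large. Put $\lambda=\sqrt{\log_2k}$. We may also assume that $L\leq4^\lambda k$, and that no coordinate is constant on $B$. Then $D$ and all the widths are at most $4^\lambda$.

\smallskip\noindent{\it Step 1: Reducing the number of coordinates.}
By (a) with $s=1$, and the symmetry of $B-B$,
\[
|B-B|\leq1+2DL\leq3\cdot16^\lambda k.
\]
The Pl\"unnecke--Ruzsa inequality $|B+B|\leq|B-B|^2/|B|$ (see \cite[\S~6.5]{TV}) gives $|B+B|\leq2^{O(\lambda)}k$. By Theorem~\ref{thm:PFR}, there is a set $B_0\subseteq B$ with $|B_0|\geq2^{-O(\lambda)}k$ that lies in one coset of a linear subspace $V$ of dimension $d=O(\lambda)$. As $k=2^{\lambda^2}$ is large, we have $|B_0|>1$ and $d\geq1$. The number $\mu$ of cosets of $V$ that meet $B$ satisfies
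\[
\mu\leq|B-B_0|/|B_0|\leq2^{O(\lambda)}<k/2.
\]
Choose a set $\mathcal I$ of $d$ coordinates such that the projection onto $\mathcal I$ is injective on $V$, and hence on each of its cosets. For $B'\subseteq B$, let $R(B')=\max_{i\in\mathcal I}\wid_i(B')$. If $|B'|\geq k/2$, then two points of $B'$ lie in the same coset, so $R(B')\geq1$.

\smallskip\noindent{\it Step 2: Finding two separated subsets.}
Let $J=\lceil2\lambda\rceil+1$ and $g=\lfloor k/(4dJ)\rfloor$. Then $g\geq c'k/\log k$ for an absolute constant $c'>0$. Starting from $B'=B$, we repeat the following procedure. For each $i\in\mathcal I$, order $B'$ by the $i$-th coordinate, breaking ties arbitrarily. Let $P_i$ consist of the last $g$ points and $Q_i$ of the first $g$ points. If, for some $i\in\mathcal I$,
\begin{equation}\label{eq:separated}
x_i-y_i\geq R(B')/2\quad\text{for all $x\in P_i$ and $y\in Q_i$,}
\end{equation}
we stop. Otherwise we delete all the sets $P_i$ and $Q_i$ from $B'$. This removes at most $2dg$ points and reduces $R(B')$ to less than half of its value. After $J$ deletions we would have $|B'|\geq k/2$ and $R(B')<4^\lambda/2^J<1$, which is impossible.

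So the procedure stops, with $R=R(B')\geq1$ and with sets $P=P_i$ and $Q=Q_i$ of size $g$ satisfying \eqref{eq:separated}. Put $m=R+1$. By (a) with $s=\lceil R/2\rceil$,
\begin{equation}\label{eq:LPQ}
L\geq\frac m4\,|P-Q|.
\end{equation}

\smallskip\noindent{\it Step 3: Counting their differences.}
Partition each of $P$ and $Q$ according to the cosets of $V$, and let $P_0$ be a largest part among all those obtained. Then $|P_0|\geq g/\mu$, so $\log_2|P_0|\geq\lambda^2-O(\lambda)$. Since $|P-Q|=|Q-P|$, we may assume that $P_0\subseteq P$. As $Q_0$ runs over the parts of $Q$, the sets $P_0-Q_0$ lie in distinct cosets of $V$. The projection onto $\mathcal I$ is injective on $P_0$ and on $Q_0$, and it maps them into a translate of $\{0,\ldots,m-1\}^d$. Summing Corollary~\ref{cor:cube} over $Q_0$, we obtain
\[
|P-Q|\geq g\,|P_0|^{1/u},\quad\text{where $u=4+\log_2m$.}
\]
Combining this with \eqref{eq:LPQ} gives
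\[
\log_2\frac Lg\geq u+\frac{\log_2|P_0|}u-6\geq2\sqrt{\log_2|P_0|}-6\geq2\lambda-O(1).
\]
The result follows from the lower bound on $g$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every positive integer $q$ there is a constant $c_q>0$ with the following property. If $H$ is a Hermitian matrix over $\bb Z[e^{2\pi\ii/q}]$, of any order, and $|\cS_a|=k\geq2$ for some $a$, then
\[
\log\bigl(2\rho(H)\bigr)\geq c_q\,\frac{k\,4^{\sqrt{\log_2k}}}{\log k}.
\]
\end{theorem}
\begin{proof}
Let $\fp_1,\ldots,\fp_D$ be the primes of $K$ at which some element of $W$ has nonzero valuation. Let $B$ be the image of $W$ under $w\mapsto(\ord_{\fp_1}w,\ldots,\ord_{\fp_D}w)$. Then $B-B$ is the image of $Z$. By Theorem~\ref{thm:valuations}, conditions (a) and (b) of Lemma~\ref{lem:additive} hold for $B$, with $|B|$ in place of $k$ and with $L=Cq\log(2\rho)$.

If $w,w'\in W$ have the same image, then $w/w'$ is an algebraic integer whose conjugates all have modulus $1$. By Kronecker's theorem, it is a root of unity. Since $[K:\bb Q]\leq2q$, the number of roots of unity in $K$ is at most a constant $C_q$. Hence $k/C_q\leq|B|\leq k$. If $k>C_q$, then $|B|\geq2$ and the result follows from Lemma~\ref{lem:additive}. The remaining values of $k$ are covered by decreasing $c_q$, because $\rho\geq1$.
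\end{proof}

\begin{remark}
The constant must depend on $q$. For $q=k$, the $k\times k$ circulant with entries $H_{a,b}=\sum_{m=0}^{k-1}m\zeta^{m(a-b)}$ has eigenvalues $0,k,\ldots,k(k-1)$, so $\rho(H)<k^2$. Yet $U(2\pi/k^2)$ is a cyclic shift, so $|\cS_a|=k$. Hermitian graphs of this kind are studied in \cite{Cameron}.
\end{remark}

\section{Oriented graphs from rational orbits}\label{sec:unweight}

We turn to the construction. The following lemma converts an orbit of an integer skew-symmetric matrix into an unweighted oriented graph whose order is polynomial in the data. Norms in this section are Euclidean norms and the associated operator norms.

\begin{lemma}\label{lem:unweight}
Let $D$ be an integer skew-symmetric matrix of order $n_0$, and let $h$ be a positive integer. Let $v_1,\ldots,v_k$ be unit vectors on one orbit of the group $\{e^{tD}:t\in\bb R\}$. Suppose that the $2k$ vectors $hv_j$ and $Dv_j$ are nonzero, integral and pairwise orthogonal. If $\Gamma$ is an integer with $\Gamma\geq\max\{n_0,h,\|D\|\}$, then there is a connected oriented graph on at most $3\Gamma^{21}$ vertices with $|\cS_a|=k$ for some vertex $a$.
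\end{lemma}
\begin{proof}
The positive integer $\eta=\|Dv_j\|^2\leq\Gamma^2$ does not depend on $j$. Take disjoint sets $\Omega_0,\ldots,\Omega_k$, disjoint from $\{1,\ldots,k\}$, with $|\Omega_0|=n_0$ and $|\Omega_j|=\eta$ for $j\geq1$. Let $\Omega$ be their union. We work in the real vector space with coordinates indexed by $\{1,\ldots,k\}\cup\Omega$. Place $D$ and the $v_j$ on the coordinates $\Omega_0$, extending them by zero, and let $y_j$ be the characteristic vector of $\Omega_j$.

The $4k$ vectors $v_j$, $\e_j$, $Dv_j$ and $y_j$ are pairwise orthogonal, with $\|v_j\|=\|\e_j\|$ and $\|Dv_j\|=\|y_j\|$. Hence
\[
O=I-\sum_{j=1}^k(v_j-\e_j)(v_j-\e_j)^T-\frac1\eta\sum_{j=1}^k(Dv_j-y_j)(Dv_j-y_j)^T
\]
is a product of commuting reflections. It is symmetric and orthogonal, and it interchanges $v_j$ with $\e_j$ and $Dv_j$ with $y_j$. So $G=ODO$ is skew-symmetric, the vectors $\e_1,\ldots,\e_k$ lie on one orbit of $e^{tG}$, and
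\begin{equation}\label{eq:columns}
G\e_j=y_j\quad\text{for $j=1,\ldots,k$.}
\end{equation}
Put $T=\Gamma h^4\eta^2$. Since $\Gamma\geq n_0\geq2k$, we have $2\leq T\leq\Gamma^9$. As $h^2\eta O$ is integral, so is $TG$. The entries of $TG$ have absolute value at most $T\Gamma\leq T^2$.

The vertices of our graph are $1,\ldots,k$, together with a {\it cell} $\{u\}\times\bb Z_{T^2}$ for each $u\in\Omega$. The arcs are as follows.
\begin{enumerate}[i.]
\item For $1\leq j\leq k$ and $u\in\Omega_j$, there is an arc from each vertex $(u,x)$ to $j$.
\item For $u,u'\in\Omega$ with $G_{u,u'}>0$, there is an arc from $(u,x)$ to $(u',x+s)$ for each $x\in\bb Z_{T^2}$ and $s=1,\ldots,TG_{u,u'}$.
\end{enumerate}
Since $G$ is skew-symmetric, this is an oriented graph. Let $A$ be its adjacency matrix, and let $\mathbf 1_u$ be the characteristic vector of the cell of $u$. Using \eqref{eq:columns}, we have
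\[
A\e_j=\sum_{u\in\Omega}G_{u,j}\mathbf 1_u,\qquad
A\mathbf 1_{u'}=T^2\sum_{j=1}^kG_{j,u'}\e_j+T\sum_{u\in\Omega}G_{u,u'}\mathbf 1_u.
\]
Define a linear map $\Pi$ by $\Pi\e_j=\e_j$ for $1\leq j\leq k$, and $\Pi\e_u=T^{-1}\mathbf 1_u$ for $u\in\Omega$. The last two equations say that $A\Pi=T\Pi G$. Therefore
\[
e^{tA}\e_1=\Pi e^{tTG}\e_1.
\]
It follows that $\{1,\ldots,k\}\subseteq\cS_1$. The vector $e^{tA}\e_1$ is constant on each cell, and each cell has more than one vertex, so $\cS_1$ contains no other vertex. The graph has at most $T^2(k+k\eta+n_0)\leq3\Gamma^{21}$ vertices, and we keep the component containing $1$.
\end{proof}

\section{Multiple state transfer on large sets}\label{sec:construction}

The discussion in \S~\ref{sec:additive} suggests taking the transfer times to form a cube. We place the cube so that the differences of the times are almost equally spaced modulo $2\pi$. The polynomial that vanishes at the nonzero differences is then close to the Dirichlet kernel, and so it has positive coefficients.

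Fix integers $d\geq1$ and $R\geq2$, and write
\[
Q=2R-1,\qquad N=Q^d=2M+1.
\]
For $i=1,\ldots,d$, choose a Gaussian integer $\alpha_i$ within distance $1$ of $4N^3e^{\pi\ii Q^{i-1}/N}$. Then $|\alpha_i|\leq5N^3$, and $\alpha_i^2/|\alpha_i|^2=e^{\ii\phi_i}$ for a real number $\phi_i$ with
\[
|\phi_i-2\pi Q^{i-1}/N|\leq N^{-3}.
\]
Each integer $l$ with $|l|\leq M$ has a unique expansion $l=\sum_ix_iQ^{i-1}$ with integer digits $|x_i|\leq R-1$. Define $\psi_l=\sum_ix_i\phi_i$ and $z_l=e^{\ii\psi_l}$. Then $z_0=1$ and $z_{-l}=z_l^{-1}$. Since $\sum_i|x_i|\leq M$, we have
\begin{equation}\label{eq:close}
|\psi_l-2\pi l/N|\leq MN^{-3}.
\end{equation}
The positive integer $\beta=\prod_i|\alpha_i|^{2(R-1)}$ satisfies
\begin{equation}\label{eq:beta}
\beta z_l\in\bb Z[\ii]\ \text{ for all $l$},\qquad\log\beta=O(dR\log N).
\end{equation}

\begin{lemma}\label{lem:positive}
There is a Laurent polynomial $F(x)=\sum_{m=-M}^Ma_mx^m$, with $a_m=a_{-m}>0$, such that $F(1)=1$ and $F(z_l)=0$ for $0<|l|\leq M$. Moreover, $EF$ has integer coefficients for some positive integer $E\leq(4\beta)^M$.
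\end{lemma}
\begin{proof}
Consider the matrices $\mathcal V=(z_l^m)$ and $\mathcal F=(e^{2\pi\ii lm/N})$, with rows $l$ and columns $m$ running from $-M$ to $M$. Let $\|\cdot\|_\infty$ denote the maximum norm on vectors, and the largest absolute row sum on matrices. Then $\|\mathcal F^{-1}\|_\infty=1$, and $\|\mathcal V-\mathcal F\|_\infty\leq NM^2N^{-3}\leq1/4$ by \eqref{eq:close}. Thus $\mathcal V$ is invertible, and the $z_l$ are distinct. The solution $\mathbf a=(a_m)$ of $\mathcal V\mathbf a=\e_0$ satisfies
\[
\mathbf a=N^{-1}\mathbf 1-\mathcal F^{-1}(\mathcal V-\mathcal F)\mathbf a.
\]
Hence $\|\mathbf a\|_\infty\leq4/(3N)$, and then $|a_m-1/N|\leq1/(3N)$ for each $m$.

Put $y_l=z_l+z_l^{-1}$. For $l\neq0$ we have $-2\leq y_l<2$, and $\beta y_l\in\bb Z$. By the uniqueness of $\mathbf a$,
\[
\sum_ma_mx^m=\prod_{l=1}^M\frac{x+x^{-1}-y_l}{2-y_l}.
\]
So the $a_m$ are real and symmetric in $m$, and the estimate above shows that they are positive. We may take $E=\prod_{l=1}^M\beta(2-y_l)$.
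\end{proof}

\begin{theorem}\label{thm:upper}
For every $k\geq3$, there is a connected oriented graph $X$ having a vertex $a$ with $|\cS_a|=k$, such that
\[
\log|V(X)|=O\bigl(k\,4^{\sqrt{\log_2k}}(\log k)^{3/2}\bigr).
\]
\end{theorem}
\begin{proof}
Put $\lambda=\sqrt{\log_2k}$, $d=\lceil\lambda\rceil$ and $R=\lceil k^{1/d}\rceil\geq2$, and use the notation above. As $R^d\geq k$, we can choose distinct integers $l_1,\ldots,l_k$ whose $d$ digits all lie in $\{0,\ldots,R-1\}$. Set $t_j=\psi_{l_j}$. Subtraction of these integers involves no carrying, so $t_j-t_i=\psi_{l_j-l_i}$. Let $F$ and $E$ be as in Lemma~\ref{lem:positive}, and let
\[
g(t)=F(e^{\ii t})^3=\sum_{m=-3M}^{3M}g_m\cos mt.
\]
Then $g(0)=1$ and $g'(0)=0$, while $g$, $g'$ and $g''$ all vanish at $t_j-t_i$ for $i\neq j$.

Each $E^4g_m$ is a positive integer. By the four-square theorem, there is a vector $\xi_m\in E^{-2}\bb Z[\ii]^2$ with $\|\xi_m\|^2=g_m$. Take the direct sum of copies of $\bb C^2$ indexed by $|m|\leq3M$, and identify it with $\bb R^{n_0}$, where $n_0=4(6M+1)$. Let $\xi=(\xi_m)$, and let $D_0$ act on the $m$-th summand as multiplication by $\ii m$. Then $D_0$ is an integer skew-symmetric matrix of norm $3M$, and $\langle\xi,e^{tD_0}\xi\rangle=g(t)$ for the real inner product.

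Put $v_j=e^{t_jD_0}\xi$. For $r,s\in\{0,1\}$, we have
\[
\langle D_0^rv_i,D_0^sv_j\rangle=(-1)^rg^{(r+s)}(t_j-t_i).
\]
Thus the $v_j$ are unit vectors, and the $2k$ vectors $v_j$ and $D_0v_j$ are pairwise orthogonal. Also $\|D_0v_j\|^2=\sum_mm^2g_m>0$. The $m$-th component of $v_j$ is $z_{l_j}^m\xi_m$. So, by \eqref{eq:beta}, the vector $hv_j$ is integral for $h=E^2\beta^{3M}$.

Lemma~\ref{lem:unweight} now applies, with $D=hD_0$ and $\Gamma=28Mh$. It gives a connected oriented graph $X$ with $|\cS_a|=k$ and
\[
\log|V(X)|=O\bigl(M\log(4\beta)\bigr)=O(NdR\log N).
\]
Finally, $2^{\lambda-1}\leq k^{1/d}\leq2^\lambda$. Hence $R=O(2^\lambda)$ and $R^d\leq k(1+2^{1-\lambda})^d=O(k)$. It follows that $N\leq2^dR^d=O(2^\lambda k)$ and $\log N=O(\lambda^2)$. Therefore $NdR\log N=O(k4^\lambda\lambda^3)$.
\end{proof}

We can now prove the estimates announced in the introduction.

\begin{theorem}\label{thm:main}
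There are absolute constants $c,C>0$ such that, for all $k\geq3$, the least order $n(k)$ of an oriented graph with MST on a set $\cS_a$ of size $k$ satisfies
\[
c\,\frac{k\,4^{\sqrt{\log_2k}}}{\log k}\leq\log n(k)\leq C\,k\,4^{\sqrt{\log_2k}}(\log k)^{3/2}.
\]
The same estimates hold for the least maximum degree and the least number of edges, and they remain true for mixed graphs.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. For the lower bounds, let $x$ be the order, the maximum degree or the number of edges of a mixed graph with $|\cS_a|=k$. Since $\cS_a$ lies in one component, we have $x\geq2$. Also $x\geq\rho$, so $2\log x\geq\log(2\rho)$. Now apply Theorem~\ref{thm:lower} with $q=4$.
\end{proof}

\begin{cor}\label{cor:largest}
Let $s(n)$ be the largest size of a set $\cS_a$ in an oriented graph on at most $n$ vertices. There are absolute constants $c,C>0$ such that, for all sufficiently large $n$,
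\[
\frac{c}{(\log\log n)^{3/2}}\cdot\frac{\log n}{4^{\sqrt{\log_2\log n}}}\leq s(n)\leq C\log\log n\cdot\frac{\log n}{4^{\sqrt{\log_2\log n}}}.
\]
In particular, $s(n)=o(\log n)$ and $s(n)=(\log n)^{1-o(1)}$.
\end{cor}
\begin{proof}
Let $k=s(n)$ and $\lambda=\sqrt{\log_2k}$. Then $k\to\infty$ with $n$, and $n(k)\leq n<n(k+1)$. So $\log n$ satisfies the two bounds of Theorem~\ref{thm:main}, with adjusted constants. They give $\log_2\log n=\lambda^2+O(\lambda)$. Hence $\sqrt{\log_2\log n}=\lambda+O(1)$ and $\log\log n\sim\log k$. Substituting these into the same bounds and solving for $k$ gives the result.
\end{proof}

\end{document}
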